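\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=26mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\Law}{\mathscr{L}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\GG}{\mathscr{G}}
\newcommand{\ep}{\varepsilon}
\newcommand{\HH}[1]{\textup{\textbf{H#1}}}
\allowdisplaybreaks

\begin{document}
\title{\Large\bf Short Proofs of the Central Limit Type Theorem and the Large
Deviation Principle for Multi-Scale McKean--Vlasov SDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
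\begin{minipage}{145mm}
{\bf Abstract.} We give short proofs of the two theorems of Hong, Li, Liu and Sun
on slow-fast McKean--Vlasov SDEs. For the central limit type theorem, we replace
the solution of the Poisson equation by a corrector with a finite time horizon,
and we show that the law of the slow component does not contribute to the
fluctuations. This removes the regularity theory of the Poisson equation in its
parameters, It\^o's formula on Wasserstein space, and the identification of
subsequential limits. The theorem is obtained under weaker assumptions, and the two
Lions derivative terms in its limiting equation turn out to vanish. The averaging
lemma used for the quadratic variation also yields the large deviation principle.

\vspace{3mm}
{\bf Keywords:} Central limit type theorem; Large deviation principle;
McKean--Vlasov equation; Averaging; Finite-horizon corrector
\end{minipage}
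\end{center}

\tableofcontents

\section{Introduction}

A typical particle in a large system with mean field interaction is described by
a McKean--Vlasov SDE, whose coefficients depend on the law of the solution. When
the particle is coupled to a rapidly varying environment, one is led to the system
\begin{equation}\label{sys}
\left\{\begin{aligned}
dX^{\delta,\ep}_t&=b(X^{\delta,\ep}_t,\Law_{X^{\delta,\ep}_t},Y^{\delta,\ep}_t)\,dt
 +\sqrt\delta\,\sigma(X^{\delta,\ep}_t,\Law_{X^{\delta,\ep}_t})\,dW^1_t,\\
dY^{\delta,\ep}_t&=\frac1\ep f(X^{\delta,\ep}_t,\Law_{X^{\delta,\ep}_t},Y^{\delta,\ep}_t)\,dt
 +\frac1{\sqrt\ep}\,g(X^{\delta,\ep}_t,\Law_{X^{\delta,\ep}_t},Y^{\delta,\ep}_t)\,dW^2_t,\\
X^{\delta,\ep}_0&=\xi,\qquad Y^{\delta,\ep}_0=\zeta,
\end{aligned}\right.
\end{equation}
in $\RR^n\times\RR^m$. Here $(W^1,W^2)$ is a standard $(\FF_t)$-Brownian motion in
$\RR^{d_1}\times\RR^{d_2}$, the initial values are $\FF_0$-measurable, and $\Law_U$
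is the law of $U$. For fixed $(x,\mu)$, let $Y^{x,\mu,y}$ solve the frozen equation
\begin{equation}\label{frozen}
dY_t=f(x,\mu,Y_t)\,dt+g(x,\mu,Y_t)\,dW^2_t,\qquad Y_0=y.
\end{equation}
Let $\nu^{x,\mu}$ be its invariant measure, and write
$\bar F(x,\mu)=\int F(x,\mu,y)\,\nu^{x,\mu}(dy)$. R\"ockner, Sun and Xie \cite{RSX}
proved that $X^\ep:=X^{1,\ep}$ converges, with strong order $1/2$, to the solution of
\begin{equation}\label{avg}
d\bar X_t=\bar b(\bar X_t,\Law_{\bar X_t})\,dt+\sigma(\bar X_t,\Law_{\bar X_t})\,dW^1_t,
\qquad \bar X_0=\xi.
\end{equation}
Hong, Li, Liu and Sun \cite{HLLS} then described the normal and the large
deviations of the slow component. We reprove both of their theorems, using no
result of \cite{HLLS} or \cite{RSX}.

\subsection*{Central limit type theorem}

The first theorem of \cite{HLLS} identifies the weak limit in $C([0,T];\RR^n)$ of
\[
Z^\ep:=\frac{X^\ep-\bar X}{\sqrt\ep}.
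\]
Its proof follows the Poisson equation method (cf.~\cite{PV}). The solution $\Phi$ of
that equation must be differentiated twice in $x$ and, in the sense of Lions, in $\mu$,
so that It\^o's formula for flows of measures applies. The main estimates for this
come from \cite{RSX}. The limit is then identified through the Skorokhod and
martingale representation theorems and weak uniqueness for a McKean--Vlasov equation.

The later works known to us also rest on the Poisson equation. Li and Xie \cite{LX} and
Xiang and Qiao \cite{XQ} treat coefficients that depend on the law of the fast
component; \cite{LX} obtains a rate at fixed times under more smoothness. For
equations without dependence on the law, Qian \cite{Q} proves normal deviations when
the second derivatives of the coefficients are Dini continuous. He also shows that
$\partial^2_{xx}\Phi$ may fail to exist without the Dini condition.

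Our proof never differentiates $\Phi$ in $x$ or $\mu$. It has three ingredients.

(1) \emph{A finite horizon.} With $u_t(x,\mu,y)=\EE\, b(x,\mu,Y^{x,\mu,y}_t)$ one has
$\Phi=\int_0^\infty(u_t-\bar b)\,dt$. The hard point in the regularity of $\Phi$ is
that the parameter derivatives of $u_t$ must converge at an integrable rate. It is
much easier to see that they are bounded. We therefore use $\int_0^Ru_t\,dt$ with
$R=\ep^{-1/4}$. Its derivatives are $O(R)$, and they enter $Z^\ep$ multiplied by $\sqrt\ep$.

(2) \emph{Centering.} If $\EE[V\,|\,U]=0$, then replacing $\Law_U$ by $\Law_{U+V}$
changes the coefficients only by $O(\EE|V|^2)$. Applied to the increments of $X^\ep$,
this makes the classical It\^o formula sufficient. Applied to the fluctuation, it
removes the law from the linearized equation.

(3) \emph{Conditioning on the slow noise.} The linearized equation is now solved by
variation of constants. Given $(\xi,W^1)$, what remains is a martingale whose
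quadratic variation has a deterministic limit.

Approximate correctors are not new. The closest precedent we know for (1) is the
damped corrector $\int_0^\infty e^{-\lambda(\ep)t}(u_t-\bar b)\,dt$, used by Cerrai
and Freidlin \cite{CF} to prove an averaging principle. The inequality in (2) is the
Taylor step in the usual proof of It\^o's formula for flows of measures
(cf.~\cite[Chapter 5]{CD}). In (3) we use Khasminskii's time discretization \cite{K}
and the classical exponential martingale proof of the martingale central limit
theorem (cf.~\cite[Chapter VIII]{JS}). The plan of comparing $Z^\ep$ with a linear
auxiliary process, and the martingale that carries the fluctuation, are those of \cite{HLLS}.

\subsection*{Large deviation principle}

The second theorem of \cite{HLLS} is a large deviation principle (LDP) for
$X^{\delta,\ep}$ as $\delta\to0$ and $\ep/\delta\to0$; see \cite{HHLY} for recent
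results on systems with super-linear kernels. Here we keep the strategy of
\cite{HLLS}, namely the weak convergence approach \cite{BD,MSZ} with the law frozen
as in \cite{LSZZ}. The gain is in its execution. The averaging lemma from (3) applies
to the controlled system as it stands, and one pathwise Gronwall inequality then
verifies both conditions of the criterion.

\medskip
Section 2 contains the assumptions and the two theorems, which are proved in Sections
3 and 4. The Appendix shows that our limiting equation is equivalent to that of
\cite{HLLS}. We fix $T>0$ and take $\ep,\delta\in(0,1]$. The positive constants $C,c$
may vary, but never depend on $\ep$, $\delta$, or the time variable of \eqref{frozen}.

\section{Main results}

\subsection{Main framework}

We write $|\cdot|$ for Euclidean and Hilbert--Schmidt norms, $\|\cdot\|_p$ for the
norm of $L^p(\Omega)$, and $\|U\|_{p,T}=\|\sup_{t\le T}|U_t|\,\|_p$. Let $\mathscr P_2$
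be the space of probability measures on $\RR^n$ with finite second moment, with the
Wasserstein distance $\WW_2$. A function $F$ on $\mathscr P_2$ is Lions differentiable
if $U\mapsto F(\Law_U)$ is Fr\'echet differentiable on $L^2(\Omega;\RR^n)$. The
derivative then has the form $V\mapsto\EE[\partial_\mu F(\Law_U)(U)\cdot V]$; see
\cite[Section 5.2]{CD}. We use the following conditions.

\begin{itemize}
\item[\HH1] The maps $b,\sigma,f,g$ are Lipschitz in $(x,\mu,y)$, and for some
$\gamma>0$ and all $x,\mu,y,y'$,
\[
2\langle f(x,\mu,y)-f(x,\mu,y'),y-y'\rangle+5|g(x,\mu,y)-g(x,\mu,y')|^2\le-\gamma|y-y'|^2 .
\]
\item[\HH2] Each $F\in\{b,\sigma,f,g\}$ is $C^2$ in $(x,y)$ and Lions differentiable in
$\mu$. Uniformly in $(x,\mu,y)$, the second derivatives in $(x,y)$ are bounded, and
$v\mapsto\partial_\mu F(x,\mu,y)(v)$ is bounded and Lipschitz on $\RR^n$.
\item[\HH3] For $F\in\{b,f,g\}$, the derivatives $\partial_yF$ and $\partial_\mu F$ are
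uniformly continuous.
\item[\HH4] $\sup_y|g(x,\mu,y)|\le C\big(1+|x|+\mu(|\cdot|^2)^{1/2}\big)$.
\item[\HH5] $\ep=\ep(\delta)$ satisfies $\ep/\delta\to0$ as $\delta\to0$.
\end{itemize}

\begin{remark}
(i) Conditions \HH1, \HH4, \HH5 are A1, A4, A5 of \cite{HLLS}. Conditions \HH2 and
\HH3 are part of A2 there.

(ii) Besides basic stochastic calculus and Kolmogorov's tightness criterion, we quote
three results. The first is that SDEs and McKean--Vlasov SDEs with Lipschitz
coefficients have unique strong solutions, with finite $\|\cdot\|_{p,T}$ norm for
initial values in $L^p$, $p\ge2$ (cf.~\cite[Section 4.2]{CD}). The second is the
classical theorem on the backward Kolmogorov equation, stated in the proof of Lemma
\ref{Lu}. The third is the large deviation criterion in Lemma \ref{Lcrit}.
\end{remark}

\subsection{Central limit type theorem}

Let $\mathcal L=f\cdot\partial_y+\frac12gg^*:\partial^2_{yy}$ be the generator of
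\eqref{frozen}, acting componentwise. Put
$P_tF(x,\mu,y)=\EE F(x,\mu,Y_t^{x,\mu,y})$ and
\[
u_t=P_tb,\qquad \Phi=\int_0^\infty(u_t-\bar b)\,dt,\qquad G=\partial_y\Phi\,g,
\qquad \Theta=\big(\overline{GG^*}\big)^{1/2}.
\]
Subsection \ref{S31} shows that these objects and $\partial_x\bar b$ are well defined,
and that $\Phi$ solves the Poisson equation $-\mathcal L\Phi=b-\bar b$. Write
$\bar\theta_t=(\bar X_t,\Law_{\bar X_t})$, and let $W$ be an $n$-dimensional Brownian
motion independent of $(\xi,W^1)$.

\begin{theorem}\label{TCLT}
Assume \HH1, \HH2 and $\xi,\zeta\in L^4$. As $\ep\to0$, $Z^\ep$ converges weakly in
$C([0,T];\RR^n)$ to the solution $Z$ of
\begin{equation}\label{lim}
dZ_t=\partial_x\bar b(\bar\theta_t)Z_t\,dt+[\partial_x\sigma(\bar\theta_t)Z_t]\,dW^1_t
+\Theta(\bar\theta_t)\,dW_t,\qquad Z_0=0.
\end{equation}
If \HH3 also holds, then $\bar b$ is Lions differentiable in $\mu$, and $Z$ is the
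unique solution with $\|Z\|_{2,T}<\infty$ of
\begin{equation}\label{limfull}
\begin{aligned}
dZ_t={}&\Big(\partial_x\bar b(\bar\theta_t)Z_t
 +\EE\big[\partial_\mu\bar b(x,\Law_{\bar X_t})(\bar X_t)\cdot Z_t\big]\big|_{x=\bar X_t}\Big)dt\\
&+\Big(\partial_x\sigma(\bar\theta_t)Z_t
 +\EE\big[\partial_\mu\sigma(x,\Law_{\bar X_t})(\bar X_t)\cdot Z_t\big]\big|_{x=\bar X_t}\Big)dW^1_t\\
&+\Theta(\bar\theta_t)\,dW_t,\qquad Z_0=0.
\end{aligned}
\end{equation}
\end{theorem}

\begin{remark}
Equation \eqref{limfull} is the limit in \cite[Theorem 2.1]{HLLS}, so Theorem
\ref{TCLT} contains that result. We do not need its sixth moments, its H\"older
conditions on the derivatives, its bounds on $\partial_\mu\partial_y$ of the
coefficients, or the boundedness of $f(\cdot,\cdot,0)$ and $g(\cdot,\cdot,0)$.
Condition \HH3 serves only to give \eqref{limfull} a meaning.
\end{remark}

\subsection{Large deviation principle}

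Let $\xi=x$ and $\zeta=y$ be deterministic. Let $\bar X^0$ solve
$\frac d{dt}\bar X^0_t=\bar b(\bar X^0_t,\mu^0_t)$, $\bar X^0_0=x$, where $\mu_t^0$ is
the Dirac mass at $\bar X^0_t$. For
$h=(h^1,h^2)\in\mathcal H:=L^2([0,T];\RR^{d_1}\times\RR^{d_2})$, the skeleton equation is
\begin{equation}\label{skel}
\frac d{dt}\bar X^h_t=\bar b(\bar X^h_t,\mu^0_t)+\sigma(\bar X^h_t,\mu^0_t)h^1_t,
\qquad\bar X^h_0=x.
\end{equation}

\begin{theorem}\label{TLDP}
Assume \HH1, \HH4 and \HH5. As $\delta\to0$, the family $\{X^{\delta,\ep}\}$ satisfies
the LDP in $C([0,T];\RR^n)$ with speed $1/\delta$ and good rate function
\begin{equation}\label{rate}
I(\varphi)=\inf\Big\{\frac12\int_0^T|h_t|^2dt:\ h\in\mathcal H,\ \bar X^h=\varphi\Big\},
\qquad\inf\emptyset=+\infty.
\end{equation}
\end{theorem}

This is \cite[Theorem 2.2]{HLLS}, where our $h$ is denoted by $\dot h$.

\section{Proof of central limit type theorem}

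After some a priori estimates (Subsection \ref{S31}), we approximate $Z^\ep$ by an
explicit process $\eta^\ep$ (Subsection \ref{S32}). We then prove an averaging lemma
(Subsection \ref{S33}) and use it to find the limit of $\eta^\ep$ (Subsection \ref{S34}).

We compare two measures only through their effect on the coefficients:
\[
\rho(\mu,\mu')=\max_{F\in\{b,\sigma,f,g\}}\ \sup_{x,y}|F(x,\mu,y)-F(x,\mu',y)|
\le C\,\WW_2(\mu,\mu').
\]
For $\theta=(x,\mu)$ and $z=(\theta,y)$ we use the notation
\begin{gather*}
|\theta-\theta'|=|x-x'|+\rho(\mu,\mu'),\qquad |z-z'|=|\theta-\theta'|+|y-y'|,\\
w(z)=1+|x|+\mu(|\cdot|^2)^{1/2}+|y|.
\end{gather*}
Condition \HH1 is in force from now on. Thus the coefficients are Lipschitz for
$|z-z'|$ and bounded by $Cw$, and $|z-z'|\le C(w(z)+w(z'))$.

\subsection{A priori estimates}\label{S31}

Dissipativity is used only through the following standard inequality.

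\begin{lemma}\label{Ldiss}
Let $dV_t=\ep^{-1}(a_t+a'_t)\,dt+\ep^{-1/2}(\Gamma_t+\Gamma'_t)\,dW^2_t$, where
\[
2\langle a_t,V_t\rangle+5|\Gamma_t|^2\le-\gamma|V_t|^2,\qquad |a'_t|+|\Gamma'_t|\le K_t.
\]
Then, for $p\in\{2,4\}$ and $\beta=\gamma/2$,
\[
\EE|V_t|^p\le e^{-\beta t/\ep}\,\EE|V_0|^p+\frac C\ep\int_0^te^{-\beta(t-s)/\ep}\,\EE K_s^p\,ds.
\]
\end{lemma}

\begin{proof}
We have $(p-1)|\Gamma+\Gamma'|^2\le5|\Gamma|^2+8|\Gamma'|^2$. By It\^o's formula and
Young's inequality, the drift of $|V|^p$ is at most
\[
\frac p{2\ep}|V|^{p-2}\big(-\gamma|V|^2+2K|V|+8K^2\big)\le\frac1\ep\big(-\beta|V|^p+CK^p\big).
\]
Multiply by $e^{\beta t/\ep}$, localize, and apply Fatou's lemma.
\end{proof}

Given an adapted process $\theta_t$, we say that $Y$ is \emph{driven by} $\theta$ if
\[
dY_t=\ep^{-1}f(\theta_t,Y_t)\,dt+\ep^{-1/2}g(\theta_t,Y_t)\,dW^2_t.
\]
Let $Y,Y'$ be driven by $\theta,\theta'$. Lemma \ref{Ldiss} applies to $V=Y$ with
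$a=f(\theta,Y)-f(\theta,0)$ and $K=Cw(\theta,0)$. It applies to $V=Y-Y'$ with
$a=f(\theta,Y)-f(\theta,Y')$ and $K=C|\theta-\theta'|$. In both cases $\Gamma$ is the
corresponding difference of $g$. Hence, for $p\in\{2,4\}$,
\begin{align}
\|Y_t\|_p&\le\|Y_0\|_p+C\sup_{s\le t}\|w(\theta_s,0)\|_p,\label{mom}\\
\|Y_t-Y'_t\|_p&\le e^{-ct/\ep}\|Y_0-Y'_0\|_p+C\sup_{s\le t}\|\theta_s-\theta'_s\|_p.\label{con}
\end{align}

\begin{lemma}\label{Lmom}
If $\xi,\zeta\in L^4$, the solution $(X,Y)$ of \eqref{sys} satisfies, for $s,t\le T$,
\[
\|X\|_{4,T}+\|Y_t\|_4\le C,\qquad \EE|X_t-X_s|^2\le C|t-s|,\qquad \|Y\|_{4,T}\le C\ep^{-1/4}.
\]
\end{lemma}

\begin{proof}
By \eqref{mom}, $\|Y_t\|_4\le C(1+\|X\|_{4,t})$. The slow equation and the
Burkholder--Davis--Gundy (BDG) inequality then give
$\|X\|^4_{4,t}\le C+C\int_0^t\|X\|^4_{4,s}\,ds$. Gronwall's lemma yields the first
bound, and the second follows from it. On an interval of length at most $\ep$, the
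fast equation and BDG give $\EE\sup|Y|^4\le C$. Summing over at most $T/\ep+1$ such
intervals gives the third bound.
\end{proof}

The frozen equation is the case of $\ep=1$ and constant $\theta$. By \eqref{con} its
semigroup is a strict contraction for $\WW_2$. So it has a unique invariant measure
$\nu^\theta$, the limit of the law of $Y^{\theta,y}_t$ for every $y$. By \eqref{mom}
and Fatou's lemma, $\nu^\theta(|\cdot|^4)\le Cw(\theta,0)^4$. Also by \eqref{con},
\begin{equation}\label{ulip}
|u_t(z)-u_t(z')|\le C\big(|\theta-\theta'|+e^{-ct}|y-y'|\big).
\end{equation}
Take $\theta'=\theta$ and integrate $y'$ against $\nu^\theta$; then let $t\to\infty$
in \eqref{ulip}. This gives
\begin{equation}\label{blip}
|u_t(z)-\bar b(\theta)|\le Ce^{-ct}w(z),\qquad|\bar b(\theta)-\bar b(\theta')|\le C|\theta-\theta'|.
\end{equation}
In particular $\Phi$ is well defined, and \eqref{avg} and \eqref{skel} are well posed.

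\begin{lemma}\label{Lu}
Assume \HH2. Then $u$ is $C^1$ in $t$ and $C^2$ in $(x,y)$, $\partial_tu_t=\mathcal Lu_t$, and
\begin{gather}
|\partial_xu_t|+|\partial^2_{xx}u_t|\le C,\qquad
|\partial_yu_t|+|\partial^2_{yy}u_t|\le Ce^{-ct},\label{uder}\\
|\partial_yu_t(z)-\partial_yu_t(z')|\le Ce^{-ct}|z-z'|^{1/4}.\label{uhol}
\end{gather}
Moreover $\partial_x\bar b$ exists, and is bounded and Lipschitz in $x$, uniformly in $\mu$.
\end{lemma}

\begin{proof}
We use the following classical theorem, which needs no ellipticity
\cite[Chapter 5, Sections 5 and 6]{F}. Suppose that the coefficients of an SDE and a
test function are $C^2$ with bounded first and second derivatives. Then the solution
is twice mean-square differentiable in its initial value, and its derivatives solve the
formally differentiated equations. The expectation of the test function is $C^{1,2}$,
its space derivatives are given by the chain rule, and it solves the backward
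Kolmogorov equation. We apply this, for fixed $\mu$, to the process $(x,Y^{x,\mu,y}_t)$.

The bounds on first derivatives follow from \eqref{ulip}. Let $D_t$ and $D^{(2)}_t$ be
the first and second derivatives of $Y_t^{x,\mu,y}$ in a unit direction
$v=(v_x,v_y)$. Each solves an equation
\begin{equation}\label{lin}
dV=(\partial_yf\,V+a')\,dt+(\partial_yg\,V+\Gamma')\,dW^2.
\end{equation}
Letting $y'\to y$ in \HH1 gives
$2\langle\partial_yf\,V,V\rangle+5|\partial_yg\,V|^2\le-\gamma|V|^2$, so Lemma
\ref{Ldiss} applies to \eqref{lin}. For $D$ we have $D_0=v_y$ and $K=C|v_x|$, whence
$\|D_t\|_4\le C(|v_x|+e^{-ct})$. For $D^{(2)}$ we have $D^{(2)}_0=0$ and
$K=C(|v_x|+|D|)^2$, whence $\|D^{(2)}_t\|_2\le C(|v_x|^2+e^{-ct})$. Therefore
\[
|\partial^2_{vv}u_t|\le C\,\EE\big[(|v_x|+|D_t|)^2+|D_t^{(2)}|\big]\le C(|v_x|^2+e^{-ct}),
\]
which proves \eqref{uder}.

Taylor's formula gives Landau's inequality
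$\sup|\partial\phi|^2\le C\sup|\phi|\,\sup|\partial^2\phi|$ on $\RR^m$. Apply it to
$\phi=u_t(\theta,\cdot)-u_t(\theta',\cdot)$. With \eqref{ulip} and \eqref{uder}, this
bounds the left side of \eqref{uhol} by $C|z-z'|^{1/2}$. That side is also at most
$Ce^{-ct}$, and the geometric mean of the two bounds is \eqref{uhol}.

Finally, the functions $u_t(\cdot,\mu,0)$ converge to $\bar b(\cdot,\mu)$, and their
gradients are uniformly bounded and uniformly Lipschitz. The last assertion follows
from the Arzel\`a--Ascoli theorem.
\end{proof}

Integrating in $t$, we see that $\Phi$ is $C^2$ in $y$, that
$\mathcal L\Phi=\int_0^\infty\partial_tu_t\,dt=\bar b-b$, and that
\begin{equation}\label{Phi}
|\partial_y\Phi|\le C,\qquad|\partial_y\Phi(z)-\partial_y\Phi(z')|\le C|z-z'|^{1/4}.
\end{equation}
Any other classical solution with bounded $y$-gradient gives the same $G$, because
the difference $\phi$ of two such solutions satisfies $\phi=P_t\phi\to\bar\phi$.

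The next lemma is the only place where Lions derivatives enter the proof of convergence.

\begin{lemma}\label{Lcen}
Assume \HH2. For $U,V\in L^2(\Omega;\RR^n)$,
\[
\rho(\Law_{U+V},\Law_U)\le C\big(\EE\big|\EE[V\,|\,U]\big|+\EE|V|^2\big).
\]
\end{lemma}

\begin{proof}
Let $F$ be one of the coefficients, with $(x,y)$ fixed. Then
\begin{equation}\label{chain}
F(\Law_{U+V})-F(\Law_U)=\int_0^1\EE\big[\partial_\mu F(\Law_{U+rV})(U+rV)\cdot V\big]\,dr.
\end{equation}
Evaluating $\partial_\mu F(\Law_{U+rV})$ at $U$ instead of $U+rV$ costs at most
$C\,\EE|V|^2$. The factor in front of $V$ is then a bounded function of $U$, and we
may condition on $U$.
\end{proof}

\subsection{Construction of the auxiliary process}\label{S32}

Here and in Subsection \ref{S34} we assume \HH2, $\delta=1$ and $\xi,\zeta\in L^4$. We
write $(X,Y)$ for the solution of \eqref{sys}, and
\[
\mu_t=\Law_{X_t},\qquad\theta_t=(X_t,\mu_t),\qquad z_t=(\theta_t,Y_t),\qquad
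M^\ep_t=\int_0^tG(z_s)\,dW^2_s.
\]
By Lemma \ref{Lmom}, $\|w(z_t)\|_4\le C$. For $s\le t$ we have
$\EE[X_t-X_s\,|\,X_s]=\EE[\int_s^tb(z_r)\,dr\,|\,X_s]$, so Lemma \ref{Lcen} gives
\begin{equation}\label{mulip}
\rho(\mu_t,\mu_s)\le C|t-s|.
\end{equation}

\begin{proposition}\label{Pmart}
The remainder $r_t=\int_0^t\big(b(z_s)-\bar b(\theta_s)\big)ds-\sqrt\ep M^\ep_t$
satisfies $\|r\|_{2,T}\le C\ep^{3/4}$.
\end{proposition}

\begin{proof}
Let $R=\ep^{-1/4}$ and $\Psi=\int_0^Ru_t\,dt$. Then $\Psi$ is $C^2$ in $(x,y)$ and
$\mathcal L\Psi=u_R-b$. Since $e^{-cR}\le C\ep$, estimates \eqref{ulip}--\eqref{uder} give
\begin{gather*}
|\mathcal L\Psi+b-\bar b|\le C\ep w,\qquad|\partial_y\Psi-\partial_y\Phi|\le C\ep,\qquad
|\partial^2_{yy}\Psi|\le C,\qquad|\partial^2_{xx}\Psi|\le CR,\\
|\Psi(z)-\Psi(z')|\le CR|\theta-\theta'|+C|y-y'|.
\end{gather*}
Freeze the measure on a grid of mesh $\ep$ by setting
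$\hat z_s=(X_s,\mu_{\ep\lfloor s/\ep\rfloor},Y_s)$. Then $w(\hat z_s)\le Cw(z_s)$, and
$|\hat z_s-z_s|\le C\ep$ by \eqref{mulip}. Apply the classical It\^o formula between
grid points. As $W^1$ and $W^2$ are independent, there is no mixed term, and
\[
\Psi(\hat z_t)-\Psi(z_0)=\frac1\ep\int_0^t\ell_s\,ds
+\frac1{\sqrt\ep}\int_0^t\partial_y\Psi(\hat z_s)g(z_s)\,dW^2_s+Q_t,
\]
where
\begin{align*}
\ell_s&=\partial_y\Psi(\hat z_s)f(z_s)+\tfrac12gg^*(z_s):\partial^2_{yy}\Psi(\hat z_s),\\
Q_t&=\int_0^t\partial_x\Psi(\hat z_s)\,dX_s
+\frac12\int_0^t\sigma\sigma^*(\theta_s):\partial^2_{xx}\Psi(\hat z_s)\,ds
+\sum_{0<k\ep\le t}\big[\Psi(\hat z_{k\ep})-\Psi(\hat z_{k\ep-})\big].
\end{align*}
Each jump is at most $CR\ep$ by \eqref{mulip}, so $\|Q\|_{2,T}\le CR$. The quantity
$\ell_s+b(z_s)-\bar b(\theta_s)$ differs from $(\mathcal L\Psi+b-\bar b)(\hat z_s)$ by
at most $C\ep w(z_s)$, so it is itself bounded by $C\ep w(z_s)$. Now rearrange:
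\begin{align*}
r_t={}&\int_0^t\big(\ell_s+b(z_s)-\bar b(\theta_s)\big)ds+\ep Q_t
-\ep\big[\Psi(\hat z_t)-\Psi(z_0)\big]\\
&+\sqrt\ep\int_0^t\big[\partial_y\Psi(\hat z_s)-\partial_y\Phi(z_s)\big]g(z_s)\,dW^2_s.
\end{align*}
By Lemma \ref{Lmom} and \eqref{Phi}, the $\|\cdot\|_{2,T}$ norms of the four terms are
at most $C\ep$, $C\ep R$, $C\ep(R+\ep^{-1/4})$ and $C\sqrt\ep\,\ep^{1/4}$, respectively.
\end{proof}

We define the auxiliary process by
\[
d\eta^\ep_t=\partial_x\bar b(\bar\theta_t)\eta^\ep_t\,dt
+[\partial_x\sigma(\bar\theta_t)\eta^\ep_t]\,dW^1_t+dM^\ep_t,\qquad\eta_0^\ep=0.
\]
The coefficients are bounded and $\|G(z_t)\|_4\le C$, so $\|\eta^\ep\|_{4,T}\le C$.
Let $J$ be the fundamental matrix of the homogeneous equation, with $J_0=I$. It does
not depend on $\ep$. Its inverse also solves a linear equation with bounded
coefficients, so $J$ and $J^{-1}$ have finite $\|\cdot\|_{p,T}$ norms for all $p$.
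Since $M^\ep$ and $W$ have zero covariation with $W^1$, the product rule gives
\begin{equation}\label{voc}
\eta^\ep=JN^\ep,\quad N^\ep_t=\int_0^tJ_s^{-1}G(z_s)\,dW^2_s;\qquad
Z=JN,\quad N_t=\int_0^tJ_s^{-1}\Theta(\bar\theta_s)\,dW_s.
\end{equation}

Let $\GG$ be the completed $\sigma$-field generated by $\xi$ and the whole path of
$W^1$. Both $\bar X$ and $J$ are $\GG$-measurable. The increments of $W^2$ after time
$t$ are independent of $\FF_t\vee\GG$. Hence $W^2$ is a Brownian motion, and $N^\ep$
a square integrable martingale, in the filtration $(\FF_t\vee\GG)$. In particular,
\begin{equation}\label{cent}
\EE[\eta^\ep_t\,|\,\GG]=J_t\,\EE[N^\ep_t\,|\,\GG]=0.
\end{equation}

\begin{proposition}\label{Pexp}
We have $\|Z^\ep-\eta^\ep\|_{2,T}\le C\ep^{1/4}$. In particular,
$\|X-\bar X\|_{2,T}\le C\sqrt\ep$.
\end{proposition}

\begin{proof}
Let $\tilde X=\bar X+\sqrt\ep\,\eta^\ep$. By \eqref{cent} and Lemma \ref{Lcen},
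$\rho(\Law_{\tilde X_t},\Law_{\bar X_t})\le C\ep$. Each $F\in\{\bar b,\sigma\}$ is
Lipschitz for $\rho$, and $\partial_xF$ is Lipschitz in $x$. Hence
\[
\big|F(\tilde X_t,\Law_{\tilde X_t})-F(\bar\theta_t)-\sqrt\ep\,\partial_xF(\bar\theta_t)\eta^\ep_t\big|
\le C\ep\,(1+|\eta^\ep_t|^2).
\]
Adding the equations of $\bar X$ and $\sqrt\ep\,\eta^\ep$, we obtain
\[
\tilde X_t=\xi+\int_0^t\bar b(\tilde X_s,\Law_{\tilde X_s})\,ds
+\int_0^t\sigma(\tilde X_s,\Law_{\tilde X_s})\,dW^1_s+\sqrt\ep M^\ep_t+\tilde r_t,
\qquad\|\tilde r\|_{2,T}\le C\ep.
\]
The process $X$ satisfies the same equation, with the remainder $r$ of Proposition
\ref{Pmart} in place of $\tilde r$. Since $\bar b$ and $\sigma$ are Lipschitz,
\[
\|X-\tilde X\|^2_{2,t}\le C\ep^{3/2}+C\int_0^t\|X-\tilde X\|^2_{2,s}\,ds.
\]
Apply Gronwall's lemma and note that $X-\tilde X=\sqrt\ep\,(Z^\ep-\eta^\ep)$.
\end{proof}

\subsection{An averaging lemma}\label{S33}

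For $q\in\{1,2\}$, let $\mathcal C_q$ be the class of functions $F$ for which there is
a constant $C$ with
\[
|F|\le Cw^q,\qquad|F(z)-F(z')|\le C\big(w(z)+w(z')\big)^q|z-z'|^{1/4}.
\]
Then $b,g\in\mathcal C_1$. Under \HH2, \eqref{Phi} gives $G\in\mathcal C_1$, hence
$GG^*\in\mathcal C_2$. For $F\in\mathcal C_q$ and random $z,z'$, the Cauchy--Schwarz
and Jensen inequalities give
\begin{equation}\label{CS}
\EE|F(z)-F(z')|\le C\|w(z)+w(z')\|_{2q}^q\,\|z-z'\|_2^{1/4}.
\end{equation}
The next lemma needs only \HH1. We state it for a general slow process, so that it
can be used again in Section 4.

\begin{lemma}\label{Lavg}
Let $F\in\mathcal C_q$. Then $\bar F\in\mathcal C_q$. Let $\theta_t=(X_t,\mu_t)$ be any
continuous adapted process with $\mu_t$ deterministic, let $Y$ be driven by $\theta$,
and put $z_t=(\theta_t,Y_t)$. If
\[
\|w(z_t)\|_{2q}\le C_0,\qquad\EE|\theta_t-\theta_s|^2\le C_0|t-s|\qquad(s,t\le T),
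\]
then, with $C$ depending only on $C_0$, $F$, $T$ and the coefficients,
\[
\EE\sup_{t\le T}\Big|\int_0^t\big(F(z_s)-\bar F(\theta_s)\big)ds\Big|\le C\ep^{1/16}.
\]
\end{lemma}

\begin{proof}
By \eqref{CS}, \eqref{mom} and \eqref{con},
\[
|P_tF(z)-P_tF(z')|\le C\big(w(z)+w(z')\big)^q\big(|\theta-\theta'|+e^{-ct}|y-y'|\big)^{1/4}.
\]
Taking $\theta'=\theta$ and integrating $y'$ against $\nu^\theta$ gives
$|P_tF-\bar F|\le Ce^{-ct}w^{2q}$. Letting $t\to\infty$ then shows that
$\bar F\in\mathcal C_q$. Thus $H=F-\bar F$ lies in $\mathcal C_q$, and
$|P_tH|\le Ce^{-ct}w^{2q}$.

Let $\Delta=\sqrt\ep$, $I_k=[k\Delta,(k+1)\Delta]\cap[0,T]$,
$\EE_k=\EE[\,\cdot\,|\,\FF_{k\Delta}]$ and $\Xi_k=\int_{I_k}H(z_s)\,ds$. The supremum in
the statement is at most
\[
\max_j\Big|\sum_{k<j}(\Xi_k-\EE_k\Xi_k)\Big|
+\Big(\Delta\int_0^T|H(z_s)|^2ds\Big)^{1/2}+\sum_k|\EE_k\Xi_k|.
\]
We have $\|H(z_s)\|_2\le C$ and $\|\Xi_k\|_2\le C\Delta$. So the first two terms have
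expectation at most $C\sqrt\Delta$, the first by Doob's inequality.

For the third term, let $Y'$ be driven on $I_k$ by the constant parameter
$\theta_{k\Delta}$, starting from $Y_{k\Delta}$, and put $z'_s=(\theta_{k\Delta},Y'_s)$.
By \eqref{mom} and \eqref{con}, $\|w(z'_s)\|_{2q}\le C$ and
$\|z_s-z_s'\|_2\le C\sqrt\Delta$. Hence $\EE|H(z_s)-H(z'_s)|\le C\Delta^{1/8}$ by
\eqref{CS}. The Markov property and Brownian scaling give
$\EE_kH(z'_s)=P_{(s-k\Delta)/\ep}H(z_{k\Delta})$. Therefore
\[
\sum_k\EE|\EE_k\Xi_k|\le C\sum_k\int_{I_k}\big(\Delta^{1/8}+e^{-c(s-k\Delta)/\ep}\big)ds
\le C\Big(\Delta^{1/8}+\frac\ep\Delta\Big)\le C\ep^{1/16}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{TCLT}}\label{S34}

By Proposition \ref{Pexp} and \eqref{voc}, it suffices to show that $(J,N^\ep)$
converges weakly to $(J,N)$ in the space of continuous paths. We have
$\|J_s^{-1}G(z_s)\|_3\le\|J_s^{-1}\|_{12}\|G(z_s)\|_4\le C$, so BDG gives
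$\EE|N^\ep_t-N^\ep_s|^3\le C|t-s|^{3/2}$. Tightness follows from Kolmogorov's
criterion. It remains to treat the finite-dimensional distributions.

Fix a deterministic right-continuous step function $\lambda:[0,T]\to\RR^n$, and set
\[
k_s=(J_s^{-1})^*\lambda_s,\qquad L^\ep_t=\int_0^t\lambda_s\cdot dN^\ep_s,\qquad
v=\int_0^Tk_s^*\,\Theta^2(\bar\theta_s)\,k_s\,ds.
\]

\textbf{Step 1:} We show that $\langle L^\ep\rangle_T\to v$ in probability. Put
$\Sigma^\ep_s=GG^*(z_s)-\Theta^2(\bar\theta_s)$, so that
\[
\langle L^\ep\rangle_T-v=\int_0^Tk_s^*\,\Sigma^\ep_s\,k_s\,ds.
\]
By Lemma \ref{Lmom}, Lemma \ref{Lavg} applies with $F=GG^*$ and $\bar F=\Theta^2$. By
\eqref{CS} and Proposition \ref{Pexp},
$\EE|\Theta^2(\theta_s)-\Theta^2(\bar\theta_s)|\le C\ep^{1/8}$. Hence
$\int_0^t\Sigma_s^\ep\,ds\to0$ in $L^1$ for every $t$. It follows that the displayed
integral tends to $0$ in probability if $k$ is replaced by its piecewise constant
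sampling $k^\pi$ on a finite partition $\pi$ containing the jumps of $\lambda$. The
error of this replacement is at most
\[
\sup_{s\le T}\big|k_sk_s^*-k^\pi_s(k^\pi_s)^*\big|\int_0^T|\Sigma^\ep_s|\,ds.
\]
The first factor does not depend on $\ep$ and tends to $0$ almost surely with the mesh
of $\pi$. The second is bounded in $L^1$. This proves the claim.

\textbf{Step 2:} We work in the filtration $(\FF_t\vee\GG)$, in which $v$ is known at
time $0$. Let $\tau=T\wedge\inf\{t:\langle L^\ep\rangle_t\ge v+1\}$. The local martingale
\[
\mathcal E_t=\exp\Big(iL^\ep_{t\wedge\tau}+\tfrac12\langle L^\ep\rangle_{t\wedge\tau}-\tfrac12v\Big)
\]
is bounded by $e^{1/2}$. So $\EE[\chi\mathcal E_T]=\EE[\chi e^{-v/2}]$ for every bounded
$\GG$-measurable $\chi$. By Step 1, $\PP(\tau=T)\to1$ and
$\mathcal E_T-e^{iL^\ep_T}\to0$ in probability. Bounded convergence gives
\[
\EE\Big[\chi\, e^{i\int_0^T\lambda\cdot dN^\ep}\Big]\longrightarrow\EE\big[\chi\, e^{-v/2}\big]
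=\EE\Big[\chi\, e^{i\int_0^T\lambda\cdot dN}\Big].
\]
The equality holds because, given $\GG$, the variable $\int_0^T\lambda\cdot dN$ is
centered Gaussian with variance $v$. Take $\chi=e^{iS}$, where $S$ is any real linear
combination of entries of $J$ at finitely many times. This shows that the
finite-dimensional distributions of $(J,N^\ep)$ converge to those of $(J,N)$.

Hence $Z^\ep$ converges weakly to $Z$. The assertion about \eqref{limfull} is checked
in the Appendix.\qed

\section{Proof of large deviation principle}

In this section we assume \HH1, \HH4 and \HH5. From Section 3 we use only statements
that were proved under \HH1.

\subsection{Weak convergence approach}

Let $S_M=\{h\in\mathcal H:\int_0^T|h_t|^2dt\le M\}$ with the weak topology, and let
$\mathcal A_M$ be the set of predictable processes with paths in $S_M$. Put
$\mathbf W=(W^1,W^2)$ and $\mathscr E=C([0,T];\RR^n)$. We use the criterion of
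Budhiraja and Dupuis \cite{BD} in the following form.

\begin{lemma}[{\cite[Theorem 3.2]{MSZ}}]\label{Lcrit}
Let $\mathcal G^\delta:C([0,T];\RR^{d_1+d_2})\to\mathscr E$ and
$\mathcal H\ni h\mapsto\bar X^h\in\mathscr E$ be measurable maps. Suppose that for every
$M<\infty$:

(i) the map $h\mapsto\bar X^h$ is continuous on $S_M$;

(ii) for every family $\{h^\delta\}\subset\mathcal A_M$, the difference
$\mathcal G^\delta(\mathbf W+\delta^{-1/2}\int_0^\cdot h^\delta_s\,ds)-\bar X^{h^\delta}$
tends to $0$ in $\mathscr E$ in probability as $\delta\to0$.

\noindent Then $\mathcal G^\delta(\mathbf W)$ satisfies the LDP in $\mathscr E$ with
speed $1/\delta$ and good rate function \eqref{rate}.
\end{lemma}

Once the deterministic flow $\mu^\delta_t=\Law_{X_t^{\delta,\ep}}$ is inserted,
\eqref{sys} is an ordinary SDE with Lipschitz coefficients. Hence
$X^{\delta,\ep}=\mathcal G^\delta(\mathbf W)$ for a measurable map $\mathcal G^\delta$.
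For $h\in\mathcal A_M$, let
$X^h=\mathcal G^\delta(\mathbf W+\delta^{-1/2}\int_0^\cdot h_s\,ds)$ and
$\theta_t=(X^h_t,\mu^\delta_t)$. By Girsanov's theorem, $X^h$ is the first component of
the solution, started at $(x,y)$, of
\begin{equation}\label{ctrl}
\left\{\begin{aligned}
dX^h_t&=\big[b(\theta_t,Y^h_t)+\sigma(\theta_t)h^1_t\big]dt+\sqrt\delta\,\sigma(\theta_t)\,dW^1_t,\\
dY^h_t&=\frac1\ep\Big[f(\theta_t,Y^h_t)+\sqrt{\ep/\delta}\;g(\theta_t,Y^h_t)h^2_t\Big]dt
+\frac1{\sqrt\ep}\,g(\theta_t,Y^h_t)\,dW^2_t.
\end{aligned}\right.
\end{equation}
The measure here is still the law of the uncontrolled process, and
$\mu_t^\delta(|\cdot|^2)\le C$ by Lemma \ref{Lmom}. From now on constants may depend on $M$.

\subsection{A priori estimates}

\begin{lemma}\label{Lctrl}
As $\delta\to0$, the process
\[
r^h_t=\int_0^t\big(b(\theta_s,Y^h_s)-\bar b(\theta_s)\big)ds
+\sqrt\delta\int_0^t\sigma(\theta_s)\,dW^1_s
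\]
satisfies $\|r^h\|_{1,T}\to0$, uniformly in $h\in\mathcal A_M$.
\end{lemma}

\begin{proof}
Put $\psi(t)=1+\|X^h\|_{2,t}^2$. This is finite for each $\delta$, because the
coefficients in \eqref{ctrl} grow linearly and $\int_0^T|h|^2\le M$. Let $\hat Y$ be
driven by $\theta$, without control, with $\hat Y_0=y$. By \eqref{mom},
$\EE|\hat Y_t|^2\le C\psi(t)$. Apply Lemma \ref{Ldiss} to $Y^h-\hat Y$ with
$K=\sqrt{\ep/\delta}\,|g(\theta,Y^h)|\,|h|$, and integrate in time. By \HH4,
\begin{equation}\label{YY}
\int_0^t\EE|Y^h_s-\hat Y_s|^2ds\le C\,\EE\int_0^tK_s^2\,ds\le C\frac\ep\delta\,\psi(t).
\end{equation}
The slow equation, with the Cauchy--Schwarz and Doob inequalities, now gives
\[
\psi(t)\le C+C\int_0^t\psi(s)\,ds+C\frac\ep\delta\,\psi(t).
\]
For small $\delta$ the last term is absorbed by \HH5, and $\psi(T)\le C$. Consequently,
\[
\EE|X^h_t-X^h_s|^2\le C|t-s|\;\EE\Big[\int_0^T|b(\theta_r,Y^h_r)|^2dr
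+\sup_{r\le T}|\sigma(\theta_r)|^2\Big]\le C|t-s|.
\]
Also $\rho(\mu^\delta_t,\mu^\delta_s)^2\le C|t-s|$ by Lemma \ref{Lmom}. So Lemma
\ref{Lavg} applies to $(\theta,\hat Y)$ with $F=b$ and $q=1$. Together with \eqref{YY}
it yields $\|r^h\|_{1,T}\le C(\ep^{1/16}+\sqrt{\ep/\delta}+\sqrt\delta)$.
\end{proof}

\subsection{Proof of Theorem \ref{TLDP}}

Suppose that $h\in S_M$ and that continuous paths $\varphi,\mu,r$ satisfy
\[
\varphi_t=x+\int_0^t\big[\bar b(\varphi_s,\mu_s)+\sigma(\varphi_s,\mu_s)h^1_s\big]ds+r_t.
\]
Subtracting \eqref{skel}, we get
\[
|\varphi_t-\bar X^h_t|\le|r_t|
+C\int_0^t(1+|h_s|)\big(|\varphi_s-\bar X^h_s|+\WW_2(\mu_s,\mu_s^0)\big)ds.
\]
By the Gronwall and Cauchy--Schwarz inequalities,
\begin{equation}\label{stab}
\sup_{s\le t}|\varphi_s-\bar X^h_s|^2\le C\sup_{s\le t}|r_s|^2+C\int_0^t\WW_2(\mu_s,\mu^0_s)^2ds.
\end{equation}

\emph{Condition (i).} Let $h_j\to h$ in $S_M$. Apply \eqref{stab} with the control
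$h_j$, $\varphi=\bar X^h$, $\mu=\mu^0$ and
$r_t=\int_0^t\sigma(\bar X^h_s,\mu^0_s)(h^1_s-h^1_{j,s})\,ds$. These remainders tend to
$0$ pointwise by weak convergence. They are uniformly $\frac12$-H\"older, so they tend
to $0$ uniformly. Hence $\bar X^{h_j}\to\bar X^h$ in $\mathscr E$.

\emph{Condition (ii).} Inequality \eqref{stab} holds pathwise for $\varphi=X^h$,
$\mu=\mu^\delta$ and $r=r^h$. Take first $h=0$, so that $X^h=X^{\delta,\ep}$. Since
$\WW_2(\mu^\delta_t,\mu^0_t)^2=\EE|X^{\delta,\ep}_t-\bar X^0_t|^2$, taking expectations
and using Gronwall's lemma gives
\[
\sup_{t\le T}\WW_2(\mu^\delta_t,\mu^0_t)\le C\|r^0\|_{2,T}.
\]
The right side tends to $0$, because $\|r^0\|_{1,T}\to0$ by Lemma \ref{Lctrl} and
$\|r^0\|_{4,T}\le C$ by Lemma \ref{Lmom}. Now take $h=h^\delta$. By this and Lemma
\ref{Lctrl}, the right side of \eqref{stab} tends to $0$ in probability.

Both conditions of Lemma \ref{Lcrit} hold, and the theorem follows.\qed

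\section{Appendix}

We prove the last assertion of Theorem \ref{TCLT}, under \HH1--\HH3.

\subsection{Lions differentiability of \texorpdfstring{$\bar b$}{the averaged drift}}

Fix $x$ and $U\in L^2$. For $V\in L^2$ put $\kappa=\|V\|_2$, $\theta=(x,\Law_U)$ and
$\theta'=(x,\Law_{U+V})$. For $F\in\{b,f,g\}$, the function
$F^V(y)=\EE[\partial_\mu F(\theta,y)(U)\cdot V]$ is linear in $V$ and bounded by
$C\kappa$. By \eqref{chain}, \HH2 and \HH3, there is a bounded nondecreasing function
$\omega$ with $\omega(0+)=0$ such that
\begin{equation}\label{tay}
\big|F(\theta',y')-F(\theta,y)-F^V(y)-\partial_yF(\theta,y)(y'-y)\big|\le s\,\omega(s),
\qquad s=\kappa+|y'-y|.
\end{equation}
Let $Y=Y^{\theta,0}$, $Y'=Y^{\theta',0}$ and $s_t=\kappa+|Y'_t-Y_t|$. By \eqref{con},
$\|s_t\|_4\le C\kappa$. The Cauchy--Schwarz and Chebyshev inequalities then give
$\sup_t\|s_t\,\omega(s_t)\|_2=o(\kappa)$ as $\kappa\to0$.

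Let $D$ solve \eqref{lin} along $(\theta,Y)$, with $a'=f^V(Y)$, $\Gamma'=g^V(Y)$ and
$D_0=0$. It is linear in $V$, and $\|D_t\|_2\le C\kappa$ by Lemma \ref{Ldiss}. By
\eqref{tay}, $Y'-Y-D$ solves an equation of the form \eqref{lin} with
$K_t=2s_t\,\omega(s_t)$. Hence $\sup_t\|Y'_t-Y_t-D_t\|_2=o(\kappa)$. Using \eqref{tay}
for $b$, we obtain
\[
\sup_{t\ge0}\big|u_t(\theta',0)-u_t(\theta,0)-\Lambda_t(V)\big|=o(\kappa),\qquad
\Lambda_t(V):=\EE\big[b^V(Y_t)+\partial_yb(\theta,Y_t)D_t\big].
\]
The linear maps $\Lambda_t:L^2\to\RR^n$ are uniformly bounded, so they converge weakly
to some $\Lambda$ along a sequence $t_j\to\infty$. By \eqref{blip},
$\bar b(\theta')-\bar b(\theta)-\Lambda(V)=o(\|V\|_2)$. This is Lions differentiability.

\subsection{Equivalence of the two limiting equations}

Let $F\in\{\bar b,\sigma\}$. Since $F$ is Lipschitz,
$\|\partial_\mu F(x,\Law_{\bar X_t})(\bar X_t)\|_2\le C$ for all $x$ and $t$. So the
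difference $U$ of two solutions of \eqref{limfull} satisfies
$\EE|U_t|^2\le C\int_0^t\EE|U_s|^2ds$, and $U=0$.

Let $Z$ solve \eqref{lim}. By \eqref{voc} and the independence of $W$ and $\GG$, we have
$\EE[Z_t\,|\,\GG]=0$. As $\bar X_t$ is $\GG$-measurable,
\[
\EE\big[\partial_\mu F(x,\Law_{\bar X_t})(\bar X_t)\cdot Z_t\big]=0
\qquad\text{for all $x$ and $t$.}
\]
Thus $Z$ solves \eqref{limfull}, and the proof of Theorem \ref{TCLT} is complete.\qed

\end{document}
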